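\documentclass[twocolumn,prl,superscriptaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sinc}{\mathrm{sinc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\blacksquare$\par}
\begin{document}

\title{Noise-Induced Condensate and Emergent Colored Noise in the Fully Gauged Stochastic Scalar-Doublet Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the classical equations of a scalar doublet driven by cell-regularized white noise and coupled to dynamical $\mathrm{U}(1)\times\mathrm{SU}(2)$ gauge fields, in any expanding spatially flat universe. The model was previously treated with the gauge fields removed and with a flat-spacetime Green's function. Charge conservation forces the doublet to be parallel to the noise, so that only the modulus of the noise drives it. For small cells, with probability tending to one, the solution with empty initial data is unique and its magnitude concentrates on a homogeneous condensate, which gives mass to the electron and the weak bosons. The condensate scales as the inverse square root of the cell volume, and therefore requires a finite cutoff. Its fluctuations have a continuum limit, generated by one real white noise of variance $4-9\pi/8$ that is independent of the original noise. We derive the covariance and correlation length of the resulting fermion phase. We also show that the tail field of the ungauged model, previously read as a mass term, decorrelates far below the Compton length of the doublet.
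\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Relativistic theories with random dynamics are studied as models of wave-function collapse and of classical gravity coupled to quantum matter. One way to build them is to add to the action a noise term whose probability law is covariant~\cite{Wang22,Wang24}. A free scalar field with such a source is well understood in Minkowski spacetime, both classically~\cite{OP} and after quantization~\cite{Wang26a}.

Wang~\cite{Wang26} recently applied this construction to an electroweak doublet $H$ with mass $\eta$ and noise coupling $\gamma$. After setting the gauge fields to zero and approximating the Green's function by its flat form, he found that the tail part of the solution has mean magnitude $3\gamma\eta t_c/(8\sqrt2)$ at the present conformal time $t_c$, with relative spread $0.36$. The tail was interpreted as a fermion mass, uniform on scales below the horizon, and the light-cone part as a colored noise. The coupled gauge dynamics and the exact curved-spacetime tail were left as open problems.

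The closest rigorous work on the first problem is that of Bringmann and Rodnianski~\cite{BR}. They constructed a noise-driven charged scalar in $1+2$ dimensions when the scalar does not act back on the Abelian gauge field. For the coupled system they showed that the current of the first Picard iterate diverges.

In this paper we remove both restrictions of Ref.~\cite{Wang26}. Instead of iterating around the free solution, we use the constraint that charge conservation places on the source. It reduces the coupled problem to one linear equation, whose source is the modulus of the noise and has a nonzero mean. Several ingredients are standard: Noether's identity, the unitary gauge, and the removal of quenched disorder by local rotations~\cite{Mattis}. A term linear in the Higgs field is also known to induce electroweak symmetry breaking~\cite{HHK}. Our contribution is the resulting exact solution of the stochastic model, its uniqueness, and its statistics.

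Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:EL} solves its field equations. Section~\ref{sec:cond} derives the condensate and compares it with the tail field of the ungauged model. Section~\ref{sec:ferm} treats fermions, Sec.~\ref{sec:para} gives parameter estimates, and Sec.~\ref{sec:sum} lists the limitations.

\section{Action and regularized noise}
\label{sec:model}

We use the metric $ds^2=a^2(\tau)(-d\tau^2+d\mathbf x^2)$ for $\tau_0\le\tau\le\tau_1$, with volume element $d\mu=a^4d^4x$. The scale factor is smooth, with $a>0$ and $a'>0$, and $a(t_c)=1$ at some $t_c\in(\tau_0,\tau_1)$. A Big Bang is reached by sending $\tau_0\to0$ in the final formulas. We set $\hbar=c=1$, fix a unit of length, and take $\eta,\gamma>0$.

Write $D_\mu=\nabla_\mu+\mathcal A_\mu$, where
\begin{equation}
\mathcal A_\mu=-\tfrac i2\,(gW^a_\mu\sigma^a+g'B_\mu)\in\mathfrak u(2).
\end{equation}
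Let $F$ be its curvature, and let $\langle\cdot,\cdot\rangle$ be the invariant inner product on $\mathfrak u(2)$ in which $W^a$ and $B$ are orthonormal coordinates. With the Yang--Mills term included, the action of Ref.~\cite{Wang26} is
\begin{equation}\label{eq:S}
\begin{split}
S=\int d\mu\,\big[&-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-(D_\mu H)^\dagger D^\mu H\\
&-\eta^2H^\dagger H+2\gamma\,\re(H^\dagger\Omega)\big].
\end{split}
\end{equation}

In that work the noise is defined on cells. On a cell of proper volume $V$ it equals $Z/\sqrt V$, where $Z\in\mathbb C^2\cong\mathbb R^4$ is a standard Gaussian vector, independent from cell to cell. We keep this definition and smooth the jumps at the walls, so that the field equations have a classical meaning.

In the coordinates $(u,\mathbf x)$ with $u=\int_{\tau_0}^\tau a^4d\tau'$, we have $d\mu=du\,d^3x$. Divide $\mathbb R^4$ into cubes $Q_i$ of side $\eps$, so that $V=\eps^4$, with one layer of walls on $u=0$. The \emph{core} of $Q_i$ consists of its points at distance at least $\eps^4$ from the walls. Mollifying the indicator of $Q_i$ at scale $\eps^4$ gives functions $\varphi_i\ge0$ with
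\begin{equation}
\sum_i\varphi_i=1,\quad\int\varphi_i\,du\,d^3x=\eps^4,\quad|\partial\varphi_i|\le C\eps^{-4},
\end{equation}
and with $\varphi_i=1$ on the core of $Q_i$. Let $b_i$ be a smooth cutoff, equal to $1$ on that core and supported in the interior of $Q_i$. Put $e_0=(0,1)^T$, and choose $X_i\in\mathfrak{su}(2)$ with $e^{X_i}e_0=Z_i/|Z_i|$. We define
\begin{equation}\label{eq:noise}
\Omega_\eps=s_\eps\exp\Big(\sum_ib_iX_i\Big)e_0,\qquad
s_\eps=\eps^{-2}\sum_i|Z_i|\varphi_i.
\end{equation}
This source is smooth, almost surely nowhere zero, and equal to $Z_i/\sqrt V$ on each core. The wall layers fill a fraction $O(\eps^3)$ of the volume, so they contribute $O(\eps)$ in mean to any smeared value of $\Omega_\eps$. Hence $\Omega_\eps$ converges to the doublet white noise as $\eps\to0$.

The mean $\kappa$ and variance $\lambda^2$ of $|Z_i|$ are
\begin{equation}
\kappa=\frac{3\sqrt{2\pi}}4\approx1.88,\qquad
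\lambda^2=4-\frac{9\pi}8\approx0.466.
\end{equation}

\section{Euler-Lagrange equations and their solution}
\label{sec:EL}

Varying $H$ and $\mathcal A$ in Eq.~\eqref{eq:S} gives
\begin{align}
(-D^\mu D_\mu+\eta^2)H&=\gamma\Omega,\label{eq:H}\\
\langle D_\mu F^{\mu\nu},X\rangle&=2\,\re[(XH)^\dagger D^\nu H],\label{eq:YM}
\end{align}
for all $X\in\mathfrak u(2)$.

\subsection{Retarded Green's function}

Let $P=-\Box+\eta^2$. Then $Pf=a^{-3}(\partial_\tau^2-\Delta+q)(af)$, with $q=\eta^2a^2-a''/a$. The solution of $Pf=s$ with zero data at $\tau_0$ has the Hadamard form~\cite{Friedlander}
\begin{equation}\label{eq:G}
\begin{split}
(\mathcal Gs)(x)=\frac1{a(\tau)}\int_{\tau'\ge\tau_0}\!d^4x'\Big[&\frac{\delta(\tau-\tau'-R)}{4\pi R}\\
+\mathcal V(x,x')\,&\theta(\tau-\tau'-R)\Big]a^3(\tau')\,s(x'),
\end{split}
\end{equation}
where $R=|\mathbf x-\mathbf x'|$, and $\mathcal V$ is smooth up to the light cone. The spatial Fourier transform of the bracket is the solution $G_k(\tau,\tau')$ of
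\begin{equation}
(\partial_\tau^2+k^2+q)G_k=0,
\end{equation}
with $G_k=0$ and $\partial_\tau G_k=1$ at $\tau=\tau'$. The light-cone term alone gives $G_k^0=k^{-1}\sin k(\tau-\tau')$.

We need a uniform version of the Liouville--Green approximation~\cite{Olver}. Put $\omega=(k^2+\eta^2a^2)^{1/2}$, $\Lambda=(k^2+\eta^2)^{1/2}$ and $\Phi(\tau,\tau')=\int_{\tau'}^\tau\omega$.

\begin{lemma}\label{lem}
Uniformly in $k>0$, $\eta\ge1$, and all times with $\tau'\le\tau$ and $\tau'\le\alpha\le\beta$,
\begin{gather}
G_k=\frac{\sin\Phi}{\sqrt{\omega(\tau)\omega(\tau')}}+O(\Lambda^{-2}),\label{eq:wkb}\\
\Big|\int_\alpha^\beta G_k\,d\tau\Big|\le\frac C{\Lambda^2},\qquad
|G_k-G_k^0|\le\frac Ck\min\Big(1,\frac{\eta^2}k\Big).\label{eq:bounds}
\end{gather}
\end{lemma}

\pf The leading term $\tilde G$ in Eq.~\eqref{eq:wkb} is the Green's function of $\partial_\tau^2+\omega^2-b$, where $b=\omega^{1/2}(\omega^{-1/2})''$. The quantities $\omega/\Lambda$, $\Lambda/\omega$, $\omega'/\omega$ and $b$ are uniformly bounded. Duhamel's formula reads
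\begin{equation*}
G_k(\tau,\tau')=\tilde G(\tau,\tau')+\int_{\tau'}^\tau\!\tilde G(\tau,t)\Big(\frac{a''}a-b\Big)(t)\,G_k(t,\tau')\,dt.
\end{equation*}
Gronwall's inequality gives $|G_k|\le C/\Lambda$, and Eq.~\eqref{eq:wkb} follows. One integration by parts in $\int\tilde G\,d\tau$ gives the first bound in Eq.~\eqref{eq:bounds}. The second follows from $|G_k|,|G_k^0|\le C/k$ and $G_k-G_k^0=-\int G_k^0\,q\,G_k$.\epf

\subsection{Exact solution of the coupled system}

Let $\Omega$ be any smooth, nowhere vanishing source. Write $s=|\Omega|$ and $n=\Omega/s$. There is a unique smooth $U(x)\in\mathrm{SU}(2)$ with $n=Ue_0$. We call the initial data \emph{empty} if
\begin{equation}\label{eq:data}
H=D_\tau H=0,\quad F=0,\quad D_\mu n=0\quad\text{at }\tau=\tau_0.
\end{equation}
For the source~\eqref{eq:noise}, $n$ is constant near $\tau_0$. The data are then empty if $H$, $\mathcal A$ and their first derivatives vanish initially.

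\begin{theorem}\label{th:exact}
(a) Every smooth solution of Eqs.~\eqref{eq:H} and~\eqref{eq:YM} has $H=\rho n$ with $\rho$ real. If $\mathcal A=0$ on a connected open set, then $n$ is constant there.

(b) A solution with empty data is
\begin{equation}\label{eq:sol}
H=\rho_*n,\qquad\mathcal A=-dU\,U^{-1},\qquad\rho_*=\gamma\,\mathcal Gs.
\end{equation}

(c) Let $J$ be the solid past cone of a point, cut off at $\tau_0$. If $\rho_*>0$ on $J\cap\{\tau>\tau_0\}$, then Eq.~\eqref{eq:sol} is the only smooth solution on $J$ with empty data, up to electromagnetic gauge transformations.
\end{theorem}

\pf (a) Take the covariant divergence of Eq.~\eqref{eq:YM}. The left side vanishes identically. Since $X$ is anti-Hermitian, Eq.~\eqref{eq:H} gives
\begin{equation*}
0=\re[(XH)^\dagger D^\nu D_\nu H]=-\gamma\,\re[(XH)^\dagger\Omega].
\end{equation*}
If $H\ne0$, the vectors $XH$ fill the real orthogonal complement of $H$ in $\mathbb C^2$. Thus $H$ is a real multiple of $\Omega$, which is also true if $H=0$.

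Now pass to the gauge $A=U^{-1}\mathcal AU+U^{-1}dU$, in which $H=\rho e_0$ and $\Omega=se_0$. Put $\chi=a\rho$ and $K_\mu=A_\mu e_0=U^{-1}D_\mu n$. For the rest of the proof, indices are raised with the Minkowski metric. Using $\re(e_0^\dagger Xe_0)=0$ and the conformal invariance of the Yang--Mills term, we obtain
\begin{align}
(\partial_\tau^2-\Delta+q+K_\mu^\dagger K^\mu)\chi&=\gamma a^3s,\label{eq:rad}\\
\langle D_\mu F^{\mu\nu},X\rangle&=2\chi^2\,\re[(Xe_0)^\dagger K^\nu].\label{eq:proca}
\end{align}
If $\mathcal A=0$ then $F=0$, and the choice $X=A^\nu$ in Eq.~\eqref{eq:proca} gives $\chi\,\partial_\nu n=0$. Since $s>0$, Eq.~\eqref{eq:rad} shows that $\chi$ cannot vanish on an open set. Hence $dn=0$.

(b) For $A=0$ and $H=\rho e_0$, both sides of Eq.~\eqref{eq:YM} vanish, and Eq.~\eqref{eq:H} becomes $P\rho=\gamma s$. Undoing the gauge transformation gives Eq.~\eqref{eq:sol}.

(c) Equation~\eqref{eq:proca} is the field equation of the Lagrangian $L=-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-\chi^2K_\mu^\dagger K^\mu$, with $\chi$ regarded as an external field. Its stress tensor is
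\begin{equation*}
T^\mu{}_\nu=\langle F^{\mu\alpha},F_{\nu\alpha}\rangle+2\chi^2\,\re(K^{\mu\dagger}K_\nu)+\delta^\mu_\nu L.
\end{equation*}
The only explicit position dependence of $L$ is through $\chi$, so on solutions $\partial_\mu T^\mu{}_\nu=-(\partial_\nu\chi^2)K_\alpha^\dagger K^\alpha$. The energy density
\begin{equation*}
T_{00}=\tfrac12\sum_{\mu<\nu}\langle F_{\mu\nu},F_{\mu\nu}\rangle+\chi^2\sum_\mu|K_\mu|^2
\end{equation*}
bounds the magnitude of the energy flux. Its integral $\mathcal E(\tau)$ over the section $J_\tau$ of the cone therefore obeys
\begin{equation}\label{eq:en}
\mathcal E'\le\int_{J_\tau}|\partial_\tau\chi^2|\sum_\mu|K_\mu|^2\,d^3x
\le2\sup_{J_\tau}\Big|\frac{\partial_\tau\chi}\chi\Big|\,\mathcal E.
\end{equation}

The last coefficient is singular at the initial time. Put $\delta=\tau-\tau_0$. The data and Eq.~\eqref{eq:rad} give $K=O(\delta)$ and $\chi=\frac12\gamma a^3s\,\delta^2+O(\delta^3)$. The first inequality in Eq.~\eqref{eq:en} then gives $\mathcal E=O(\delta^6)$, and the second gives $\mathcal E'\le(4/\delta+C)\mathcal E$ for small $\delta$. So $\delta^{-4}e^{-C\delta}\mathcal E$ is nonincreasing and tends to zero as $\delta\to0$. It follows that $\mathcal E=0$ for small $\delta$.

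On such an interval $F=0$ and $K=0$, so $\rho=\rho_*$ by Eq.~\eqref{eq:rad}. At the end of the interval $\rho=\rho_*>0$. The coefficient in Eq.~\eqref{eq:en} is thus bounded slightly beyond it, and Gronwall's inequality extends the interval. Hence $F=K=0$ on all of $J$. A flat connection on $J$ that annihilates $e_0$ is a pure electromagnetic gauge.\epf

Different cells almost surely have different noise directions. By part (a), the sector $W=B=0$ therefore contains no solution of the coupled equations. In the solution~\eqref{eq:sol} the gauge potential carries no field strength, but it absorbs the direction of the noise.

\section{Noise-Induced Condensate and Statistics of the Doublet Magnitude}
\label{sec:cond}

\subsection{Condensate and its fluctuations}

For the source~\eqref{eq:noise}, $\langle s_\eps\rangle=\kappa/\sqrt V$ everywhere. Thus $v=\langle\rho_*\rangle$ depends only on the cosmic time $t=\int a\,d\tau$, and solves
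\begin{equation}\label{eq:v}
\ddot v+3\frac{\dot a}a\dot v+\eta^2(v-v_\infty)=0,\qquad
v_\infty=\frac{\kappa\gamma}{\eta^2\sqrt V},
\end{equation}
with $v=\dot v=0$ at the initial time $t_0$. The quantity $\dot v^2+\eta^2(v-v_\infty)^2$ has derivative $-6(\dot a/a)\dot v^2$, so it stays strictly below its initial value. Therefore $0<v<2v_\infty$ for $t>t_0$. Since also $\ddot v(t_0)>0$,
\begin{equation}\label{eq:vlow}
v\ge c\,\eps^{-2}(\tau-\tau_0)^2
\end{equation}
with $c>0$ independent of $\eps$.

In a matter-dominated universe, $a\propto t^{2/3}$ and $t(v-v_\infty)$ is a harmonic oscillator. The solution is
\begin{equation}\label{eq:matter}
\frac v{v_\infty}=1-\frac{t_0}t\cos\eta(t-t_0)-\frac{\sin\eta(t-t_0)}{\eta t}.
\end{equation}
For $t_0\to0$ this becomes $1-\sin(\eta t)/(\eta t)$.

\begin{theorem}\label{th:cond}
Fix the geometry, $\eta$, $\gamma$ and a cone $J$, and let $\eps\to0$.

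(a) With probability tending to one, $\rho_*>0$ on $J\cap\{\tau>\tau_0\}$ and
\begin{equation}\label{eq:sup}
\sup_J\big||H|-v\big|\le\eps^{-1/2}\ln(1/\eps).
\end{equation}
On this event the solution is unique in the sense of Theorem~\ref{th:exact}. At any point with $\tau>\tau_0$, the relative standard deviation of $|H|$ in Eq.~\eqref{eq:sol} is $O(\eps^{3/2})$.

(b) For any finite set of real $f\in L^2(d\mu)$ with bounded support, the variables $\int f(s_\eps-\kappa\eps^{-2})\,d\mu$ converge jointly in law to $\lambda\int f\zeta\,d\mu$. Here $\zeta$ is a real unit white noise, independent of the limit of $\Omega_\eps$. In particular, after smearing with test functions,
\begin{equation}\label{eq:clt}
|H|-v\ \longrightarrow\ \lambda\gamma h,\qquad h=\mathcal G\zeta.
\end{equation}
\end{theorem}

\pf (a) Write $\rho_*(x)=\gamma\eps^{-2}\sum_iw_i|Z_i|$, with $w_i=(\mathcal G\varphi_i)(x)$. Split $w_i=w_i^\delta+w_i^\theta$ according to the two terms of Eq.~\eqref{eq:G}. The support of $\varphi_i$ has spatial volume $O(\eps^3)$ and four-volume $O(\eps^4)$, so the Cauchy--Schwarz inequality gives
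\begin{align*}
(w_i^\delta)^2&\le C\eps^3\int_{R\le\tau-\tau_0}\varphi_i(\tau-R,\mathbf x')\,\frac{d^3x'}{R^2},\\
(w_i^\theta)^2&\le C\eps^4\int_J\varphi_i\,d^4x'.
\end{align*}
Summing with $\sum_i\varphi_i=1$ yields $\sum_iw_i^2\le C\eps^3$, uniformly on $J$. Hence $\mathrm{Var}\,\rho_*\le C/\eps$. Together with Eq.~\eqref{eq:vlow}, this gives the relative standard deviation.

The same bound shows that $\rho_*(x)$ is a Lipschitz function of the Gaussian vector $(Z_i)$, with constant $M\le C\eps^{-1/2}$. Gaussian concentration~\cite{BLM} states that such a function differs from its mean by more than $r$ with probability at most $2e^{-r^2/2M^2}$. With $\ell_\eps=\ln(1/\eps)$, we obtain
\begin{equation}\label{eq:conc}
\mathrm{Prob}\big(|\rho_*(x)-v|>\tfrac12\eps^{-1/2}\ell_\eps\big)\le2e^{-c\ell_\eps^2}.
\end{equation}

Only $O(\eps^{-4})$ cells influence $J$, and $\mathrm{Prob}(|Z_i|<r)\le r^4/8$. So, with probability tending to one, all these cells satisfy
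\begin{equation}\label{eq:Z}
\eps^{9/8}\le|Z_i|\le\ell_\eps.
\end{equation}
Differentiating Eq.~\eqref{eq:G} at fixed $x'-x$ then gives $|\partial(\rho_*-v)|\le C\eps^{-6}\ell_\eps$. Apply Eq.~\eqref{eq:conc} on an $\eps^6$-net of $J$, which has $O(\eps^{-24})$ points. A union bound gives $\sup_J|\rho_*-v|\le\eps^{-1/2}\ell_\eps$ with probability tending to one.

It remains to prove positivity. Put $\delta=\tau-\tau_0$. If $\delta\ge\eps^{5/8}$, then $v\ge c\eps^{-3/4}$ by Eq.~\eqref{eq:vlow}, and this exceeds the deviation just bounded. If $0<\delta\le\eps^{5/8}$, we use the positivity of the light-cone term in Eq.~\eqref{eq:G}, together with Eq.~\eqref{eq:Z}:
\begin{equation*}
\rho_*\ge\eps^{-2}\delta^2\big(c\,\eps^{9/8}-C\delta^2\ell_\eps\big)>0.
\end{equation*}
Thus $|H|=\rho_*$ on $J$, and Eq.~\eqref{eq:sup} follows.

(b) Extend $f$ by zero to $u<0$. The variable in question is $\sum_ic_i(|Z_i|-\kappa)$, where $c_i=\eps^{-2}\int f\varphi_i\,d\mu$. By the Cauchy--Schwarz inequality, $c_i^2\le\int f^2\varphi_i\,d\mu$. Hence $\max_i|c_i|\to0$ and $\sum_ic_i^2\le\|f\|^2$. For continuous $f$ the sum $\sum_ic_i^2$ tends to $\|f\|^2$, and the last inequality extends this to all $f$ by density.

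Lyapunov's central limit theorem now applies. It applies also to linear combinations of these sums with the sums $\eps^2\sum_i\tilde f(x_i)Z_i$, $x_i\in Q_i$, that define the original noise. The joint limit is therefore Gaussian. Its cross-covariance vanishes because $\langle Z_i(|Z_i|-\kappa)\rangle=0$, which proves independence. For Eq.~\eqref{eq:clt}, take $f$ to be the advanced solution generated by the test function, and use part (a).\epf

The divergence of $v$ as $V\to0$ does not come from our choice of cells.

\begin{theorem}\label{th:nogo}
Let $\Omega_\eps$ be any family of smooth, nowhere vanishing sources whose smeared values converge jointly in law to those of white noise. At fixed $\gamma$ and $\eta$, the solution~\eqref{eq:sol} satisfies $\int_O|H|\,d\mu\to\infty$ in probability, for every nonempty open set $O$.
\end{theorem}

\pf Choose $f\ge0$ in $C_c^\infty(O)$ with $f=1$ on a ball $O'$. Then
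\begin{equation*}
\gamma\int_{O'}s\,d\mu\le\int\rho_*Pf\,d\mu\le\sup|Pf|\int_O|H|\,d\mu.
\end{equation*}
For each $N$, choose test functions $f_1,\dots,f_N$ with disjoint supports in $O'$, with $|f_j|\le1$ and $\|f_j\|^2\ge c/N$. If $\Omega_\eps^{(1)}$ is one real component of the source, then
\begin{equation*}
\int_{O'}s\,d\mu\ge\sum_j\Big|\int f_j\Omega^{(1)}_\eps d\mu\Big|.
\end{equation*}
The right side converges in law to $\sum_j\|f_j\||Y_j|$, with independent standard normal $Y_j$. This exceeds $c'\sqrt N$ with probability tending to one as $N\to\infty$.\epf

\subsection{Comparison with the ungauged tail field}

In the ungauged model, each real component of $H$ is an independent copy of $\gamma\mathcal G\zeta$. Its tail $H^{(\theta)}$ is the contribution of $\mathcal V$ in Eq.~\eqref{eq:G}. By the isometry property of white-noise integrals, the covariance of one tail component at time $t_c$ and separation $r$ is exactly
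\begin{equation}\label{eq:Ctail}
C^{(\theta)}(r)=\frac{\gamma^2}{2\pi^2}\int_0^\infty\!k^2dk\,\sinc(kr)\!\int_{\tau_0}^{t_c}\!d\tau'a^2(G_k-G_k^0)^2,
\end{equation}
where $\sinc\,x=\sin x/x$. We evaluate it for $\eta t_c\gg1$, the regime of Ref.~\cite{Wang26}. Define
\begin{equation}
I(\tau')=\int_{\tau'}^{t_c}a^2d\tau,\qquad I=I(\tau_0).
\end{equation}

\begin{theorem}\label{th:tail}
Let $\eta\to\infty$ with the geometry and $z=\sqrt{2\eta^2Ir}$ fixed. Then
\begin{equation}\label{eq:tail}
\frac{C^{(\theta)}(r)}{\eta^2}\longrightarrow\frac{\gamma^2I^2}{16\pi}\cdot\frac8{z^2}\Big(1-\frac{2J_1(z)}z\Big),
\end{equation}
where the factor after the dot equals $1$ at $z=0$.
\end{theorem}

\pf Put $k=\eta^2p$ and $r=\bar r/\eta^2$. At fixed $p$ we have $\omega-k\to a^2/2p$, so Lemma~\ref{lem} gives
\begin{equation*}
kG_k=\sin\big[k(t_c-\tau')+I(\tau')/2p\big]+o(1).
\end{equation*}
By the Riemann--Lebesgue lemma, $k^2(G_k-G_k^0)^2$ may be replaced in the $\tau'$ integral by $1-\cos[I(\tau')/2p]$. Equation~\eqref{eq:bounds} supplies the integrable majorant $C\min(1,p^{-2})$. With $b=I(\tau')$ as integration variable, the limit is
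\begin{equation*}
\frac{\gamma^2}{2\pi^2}\int_0^Idb\int_0^\infty dp\,\frac{\sin p\bar r}{p\bar r}\Big(1-\cos\frac b{2p}\Big).
\end{equation*}
The substitution $p=\sqrt{\beta/\alpha}\,e^x$ and the identity $\int_{\mathbb R}\sin(\nu\cosh x)\,dx=\pi J_0(\nu)$ give
\begin{equation*}
\int_0^\infty\sin(\alpha p)\cos(\beta/p)\,\frac{dp}p=\frac\pi2J_0(2\sqrt{\alpha\beta}).
\end{equation*}
The inner integral is therefore $\frac\pi{2\bar r}[1-J_0(\sqrt{2b\bar r})]$. Integrating over $b$ gives Eq.~\eqref{eq:tail}, and the case $\bar r=0$ follows by continuity.\epf

At $z=0$ we obtain, to leading order,
\begin{equation}
\langle|H^{(\theta)}|\rangle=\kappa\sqrt{C^{(\theta)}(0)}=\frac{3\gamma\eta I}{8\sqrt2}.
\end{equation}
For $a\equiv1$ and $\tau_0=0$ this is the formula of Ref.~\cite{Wang26}. For the scale factor $a=(\tau/t_c)^2$ adopted there, $I=t_c/5$, so the correct value is five times smaller.

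The correlation length changes much more. By Eq.~\eqref{eq:tail} it is
\begin{equation}\label{eq:ell}
\ell=\frac1{\eta^2I},
\end{equation}
whereas the overlap of past cones suggests a length of order $t_c$. The two differ by a factor of order $(\eta t_c)^2$, because the variance is carried by wave numbers near $\eta^2I$. The tail therefore cannot be replaced by a constant over a wave packet wider than $\ell$.

\section{Fermion Dynamics in the Gauged Background}
\label{sec:ferm}

As in Ref.~\cite{Wang26}, we treat the fermions as test fields, with Yukawa Lagrangian $-y(\bar L He_R+\text{h.c.})$ and $L=(\nu_L,e_L)^T$.

\subsection{The mass term}

In the background~\eqref{eq:sol}, substitute $L=UL'$. This removes the gauge potential from the kinetic term, and it does not affect the singlet $e_R$. The Yukawa term becomes exactly
\begin{equation}
-y\,\rho_*(x)\,\bar\psi_e\psi_e,\qquad\psi_e=e_L'+e_R.
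\end{equation}
The neutrino is free. The pseudoscalar and electron--neutrino couplings of the ungauged model are absent, without any nonrelativistic approximation.

By Theorem~\ref{th:cond}, the electron mass is homogeneous up to a relative error $O(\eps^{3/2}\ln\eps^{-1})$ at any fixed $\tau>\tau_0$. The term $\rho^2K_\mu^\dagger K^\mu$ gives the tree-level vector masses. Thus
\begin{equation}\label{eq:masses}
m_e=yv,\quad m_W=\frac{gv}{\sqrt2},\quad m_Z=\frac{\sqrt{g^2+g'^2}\,v}{\sqrt2},
\end{equation}
and the photon is massless. In a matter-dominated universe these masses approach constants, by Eq.~\eqref{eq:matter}.

\subsection{The noise term}

We study the same observable as Ref.~\cite{Wang26}: the phase $y\int_{t_c}^{t_c+T}a\rho_*\,d\tau$ acquired by a comoving electron when its kinetic energy is neglected. The time integral turns the light-cone term of Eq.~\eqref{eq:G} into a bounded multiple of $1/R$, which is locally square integrable. Theorem~\ref{th:cond}(b) therefore applies, and the random part of the phase converges to $y\lambda\gamma\,\Theta$, where
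\begin{equation}
\Theta(T,\mathbf x)=\int_{t_c}^{t_c+T}a\,h(\tau,\mathbf x)\,d\tau.
\end{equation}
This is a centered Gaussian field. Its covariance at separation $r$ is exactly
\begin{equation}\label{eq:Cexact}
\begin{split}
C(T,r)={}&\frac1{2\pi^2}\int_0^\infty k^2dk\,\sinc(kr)\int_{\tau_0}^{t_c+T}d\tau'\,a^2(\tau')\\
&\times\Big[\int_{\max(t_c,\tau')}^{t_c+T}G_k(\tau,\tau')\,d\tau\Big]^2.
\end{split}
\end{equation}
Put $E_p=\sqrt{1+p^2}$ and $N(p)=\int_{\tau_0}^{t_c}a^2(p^2+a^2)^{-1/2}d\tau$.

\begin{theorem}\label{th:phase}
For $\eta\ge1$, $\eta\,C(T,0)$ is bounded uniformly in $\eta$ and in $T\le\tau_1-t_c$. As $\eta\to\infty$ with $\tilde T=\eta T>0$ and $\tilde r=\eta r$ fixed, $\eta\,C(T,r)$ tends to
\begin{equation}\label{eq:Clim}
\mathcal C(\tilde T,\tilde r)=\int_0^\infty\frac{p^2dp}{2\pi^2}\,\sinc(p\tilde r)\,\frac{1-\cos E_p\tilde T}{E_p^3}\,N(p).
\end{equation}
This function satisfies
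\begin{align}
\mathcal C(\tilde T,0)-\mathcal C(\tilde T,\tilde r)&=\frac{I\tilde r}{8\pi}+o(\tilde r)&&(\tilde r\to0),\label{eq:cusp}\\
\mathcal C(\tilde T,0)&=\frac{I\tilde T}{4\pi}+o(\tilde T)&&(\tilde T\to0),\label{eq:short}\\
\mathcal C(\tilde T,0)&\le I/\pi^2&&(\text{all }\tilde T).\label{eq:sat}
\end{align}
\end{theorem}

\pf Put $k=\eta p$. By Eq.~\eqref{eq:bounds}, the square bracket in Eq.~\eqref{eq:Cexact} is $O(\eta^{-2}E_p^{-2})$. This proves the uniform bound and supplies the integrable majorant $Cp^2/E_p^4$. It also shows that $\tau'>t_c$ does not contribute to the limit.

For $\tau'<t_c$, write $\Phi_c=\Phi(t_c,\tau')$. On the short interval of integration, $\Phi=\Phi_c+\eta E_p(\tau-t_c)+o(1)$. Equation~\eqref{eq:wkb} then shows that $\eta^2$ times the bracket equals
\begin{equation*}
\frac{2\sin(E_p\tilde T/2)\,\sin(\Phi_c+E_p\tilde T/2)}{E_p^{3/2}\,[p^2+a^2(\tau')]^{1/4}}+o(1).
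\end{equation*}
The phase $\Phi_c$ is $\eta$ times a strictly monotone function of $\tau'$. The squared second sine therefore averages to $1/2$, which gives Eq.~\eqref{eq:Clim}.

Next, note that $pN(p)\le I$ and $pN(p)\to I$ as $p\to\infty$. Substitute $p=x/\tilde r$. By dominated convergence and the Riemann--Lebesgue lemma, the left side of Eq.~\eqref{eq:cusp} divided by $\tilde r$ tends to
\begin{equation*}
\frac I{2\pi^2}\int_0^\infty\frac{1-\sinc\,x}{x^2}\,dx=\frac I{8\pi}.
\end{equation*}
Likewise, $p=x/\tilde T$ and $\int_0^\infty(1-\cos x)x^{-2}dx=\pi/2$ give Eq.~\eqref{eq:short}. Finally, $1-\cos\le2$, $N\le I/p$ and $\int_0^\infty pE_p^{-3}dp=1$ give Eq.~\eqref{eq:sat}.\epf

In this limit, the phase difference between two nearby points has variance $r/\xi$, where the phase correlation length is
\begin{equation}\label{eq:xi}
\xi=\frac{4\pi}{(4-9\pi/8)\,y^2\gamma^2\int_{\tau_0}^{t_c}a^2d\tau}.
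\end{equation}
In a matter-dominated universe this is $5/\lambda^2\approx10.7$ times the value found in Ref.~\cite{Wang26}. The phase variance grows as $T/\xi$ for $\eta T\ll1$, but by Eq.~\eqref{eq:sat} it never exceeds $4/(\pi\eta\xi)$. Dephasing of order one therefore requires $\xi\lesssim1/\eta$.

\section{Illustrative Parameter Estimates}
\label{sec:para}

We take the inputs of Ref.~\cite{Wang26}, namely $t_c\sim10^{10}$ years and $\xi\sim10^{-6}\,$m, with $I=t_c/5\approx1.9\times10^{25}\,$m. The value of $\eta$ obtained there corresponds to $1/\eta\approx3.5\,$km. Equation~\eqref{eq:ell} then gives $\ell\approx6\times10^{-19}\,$m, about six orders of magnitude below the Compton length of the electron. At those parameters the ungauged tail is not a uniform mass term.

In the gauged theory, Eq.~\eqref{eq:xi} gives $y\gamma\approx1.2\times10^{-9}\,\mathrm m^{-1}$. The condition $m_e=yv_\infty$ then gives $\eta V^{1/4}\approx3\times10^{-11}$. For example, $1/\eta=1\,$mm corresponds to $V^{1/4}\approx3\times10^{-14}\,$m, and the scales are ordered as
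\begin{equation}
V^{1/4}\ll\xi\ll1/\eta\ll t_c.
\end{equation}
This ordering is only a consistency check. The theorems take $\eps\to0$ before $\eta\to\infty$, and the constants in Theorem~\ref{th:cond} have not been shown to be uniform in $\eta$.

\section{Summary and outlook}
\label{sec:sum}

We have solved the stochastic scalar-doublet model with dynamical gauge fields, on an arbitrary expanding spatially flat background. The gauge potential absorbs the direction of the noise. The mean of the noise modulus produces a homogeneous condensate and the masses~\eqref{eq:masses}. The fluctuations of the modulus produce a single real colored noise, with phase covariance~\eqref{eq:Cexact} and correlation length~\eqref{eq:xi}. Noise-induced masses and colored noise thus both occur in the full theory, although the masses do not come from the Hadamard tail.

The results have definite limits. The cell volume is a physical parameter of the condensate, since Theorem~\ref{th:nogo} excludes a finite white-noise limit of this solution at fixed couplings. At finite $V$ the cells select a frame, and the constants $\kappa$ and $\lambda$ are specific to the cell definition of the noise. Uniqueness has been proved only for the empty data~\eqref{eq:data}; other data can excite the gauge fields. The bosons are classical, the fermions do not act back on them, and the phase statistics omit fermion motion. The large energy production of white-noise models~\cite{OP,Wang26a} is not addressed, and we make no claim to reproduce Higgs phenomenology. Whether the alignment constraint survives quantization of the gauge fields remains open.

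\end{document}
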